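\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Sobolev norm growth for NLS]{A short proof of
Sobolev norm growth for the cubic defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliander, Keel, Staffilani, Takaoka and Tao proved that, for each $s>1$, a
smooth solution of the cubic defocusing nonlinear Schr\"odinger equation on
$\T^2$ can start arbitrarily small in $H^s$ and later become arbitrarily large.
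We give a short and elementary proof of this theorem.

Two observations drive the argument. First, if the four Fourier modes at the
corners of a square are given suitable amplitudes, two of them are stationary
under the resonant flow. Second, trees of weak modes attached to these two
corners obey, to leading order, a dyadic shell model in which the last amplitude
is monotone. The energy must then collect at the highest frequencies, and no
shadowing of heteroclinic orbits is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the initial value problem
\begin{equation}\label{nls}
-i\partial_t u+\Delta u=|u|^2u,\qquad u(0,x)=u_0(x),
\end{equation}
for a complex valued function on the torus $\T^2=\R^2/(2\pi\Z)^2$. We write
$u(t,x)=\sum_{n\in\Z^2}\hat u(t,n)e^{in\cdot x}$ and
\[
\|u(t)\|_{H^s}^2:=\sum_{n\in\Z^2}\langle n\rangle^{2s}|\hat u(t,n)|^2,
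\qquad \langle n\rangle:=(1+|n|^2)^{1/2}.
\]
The only result we take from the literature is global well-posedness
\cite{Bourgain93}: each $u_0\in C^\infty(\T^2)$ gives rise to a unique solution
$u\in C^\infty(\R\times\T^2)$, and its mass
$M:=\sum_n|\hat u(t,n)|^2$ does not depend on $t$.

The Hamiltonian is conserved as well, so the $H^1$ norm stays bounded. Growth of
a higher Sobolev norm therefore signals that energy is passing to high
frequencies. Our purpose is to give a simple proof of the main theorem of
\cite{CKSTT}, which says that this happens even for small data.

\begin{theorem}[Colliander, Keel, Staffilani, Takaoka, Tao]\label{main}
For all $s>1$, $\delta>0$ and $K>0$, equation \eqref{nls} has a global smooth
solution $u$ such that
\[
\|u(0)\|_{H^s}\le\delta\qquad\text{and}\qquad \|u(T_*)\|_{H^s}\ge K
\]
at some time $T_*>0$.
\end{theorem}

Before \cite{CKSTT}, polynomial upper bounds on Sobolev norms had been proved by
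Bourgain \cite{Bourgain96} and Staffilani \cite{Staffilani}, and growth from
large data by Kuksin \cite{Kuksin}. The proof in \cite{CKSTT} reduces
\eqref{nls} to a system of ODEs with a chain of periodic orbits joined by
non-transverse heteroclinic connections. Most of its length goes into finding an
orbit that follows the whole chain. Guardia and Kaloshin \cite{GK} refined that
analysis to bound the time of growth, and Delshams, Simon and Zgliczy\'nski
\cite{DSZ} developed a general shadowing method for such chains. The same scheme
underlies many extensions, for instance \cite{Hani,HP,GHHMP,BGL}.

The work closest to ours is that of Chen \cite{Chen}, who proves by a different
mechanism the much stronger statement that $\|u(t)\|_{H^s}$ can tend to infinity
from arbitrarily small $H^s$ data. (Smooth examples are announced in
\cite{ChenNote}.) Chen arranges resonant rectangles with one common vertex into a
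binary tree. A background wave at that vertex, which we shall call a
\emph{pump}, turns each rectangle into a three-wave interaction, and these
interactions carry energy from the leaves to the root. The pump must oscillate at
just the right temporal frequency. In \cite{Chen} it is a harmonic of a
finite-gap solution of the one-dimensional equation, obtained through Birkhoff
coordinates and the NLS hierarchy. The finite system there contains auxiliary
resonances, and the range $s\ge2$ calls for further matching of frequencies.

Our proof also uses a pump and a binary tree, and we claim no novelty for that
mechanism. The new point, to our knowledge, is that \emph{a single resonant
square supplies the pump}. Give two adjacent corners of a square the amplitude
$a$, and the other two the amplitude $c$. The resonant part of \eqref{nls} then
reduces to
\[
-i\dot a=(2|c|^2-|a|^2)a,\qquad -i\dot c=(2|a|^2-|c|^2)c,
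\]
so $a$ is constant if $|a|^2=2|c|^2$. We attach a tree of modes of size $\eps$ to
each of the two stationary corners. With two trees the symmetry between these
corners is exact. As a result $|c|$ is still conserved, and conservation of mass
alone keeps the pumps in tune. As $\eps\to0$, the amplitudes of the generations
of the trees follow
\begin{equation}\label{dyadic}
x_j'=x_{j-1}^2-x_jx_{j+1}\quad(0\le j\le N),\qquad x_{-1}=x_{N+1}=0.
\end{equation}
This is a truncated, constant coefficient form of the dyadic model of turbulence
\cite{DN,KP}, which is well known to send energy to high modes (see e.g.\
\cite{BFM}). For \eqref{dyadic} this takes a few lines to prove, and those lines
replace the shadowing argument.

The remaining devices come from \cite{CKSTT}: the resonant system, generations
of modes with equal amplitudes, generic placement of points on circles,
approximation in $\ell^1$, and the final rescaling. We prove what we need of each.
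All $s>1$ are handled at once. We do not estimate $T_*$, and we do not construct
an unbounded orbit.

Section \ref{overview} states three ingredients, proves the third, and deduces
Theorem \ref{main}. The two others, concerning an ODE and a planar
configuration, are proved in Sections \ref{transfer-sec} and \ref{set-sec}.

\section{Overview and Proof of the Main Theorem}\label{overview}

\subsection{Preliminary Reductions: The Equation in Fourier Variables}

Let $L\ge1$ be an integer, and suppose that $u_0$ is smooth with Fourier support
in $L\Z^2$. By uniqueness and translation invariance, the same is true of $u(t)$.
Given $\lambda>0$, define $v=(v_n)_{n\in\Z^2}$ by
\begin{equation}\label{ansatz}
u(t,x)=\lambda e^{2iMt}\sum_{n\in\Z^2}v_n(\lambda^2t)\,
e^{i(Ln\cdot x+L^2|n|^2t)}.
\end{equation}
The cubic term of \eqref{nls} feeds the index $n$ from the triples
$(n+k,\,n+k+l,\,n+l)$ with $k,l\in\Z^2$, and
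\[
|n+k|^2-|n+k+l|^2+|n+l|^2-|n|^2=-2k\cdot l .
\]
The triples with $k=0$ or $l=0$ add up to $(2\sum_m|v_m|^2-|v_n|^2)v_n$. Since
$M=\lambda^2\sum_m|v_m|^2$, the first part of this is cancelled by the factor
$e^{2iMt}$. Writing $t$ again for the argument of $v$, we obtain
\begin{equation}\label{full}
-i\dot v=\lN_{\mu t}(v),\qquad \mu:=L^2/\lambda^2,
\end{equation}
where
\[
\lN_\theta(v)_n:=-|v_n|^2v_n+\sum_{k,l\ne0}
v_{n+k}\overline{v_{n+k+l}}\,v_{n+l}\,e^{-2i\theta k\cdot l}.
\]
Both terms of $\lN_\theta$ come from real-trilinear maps of norm at most one on
$\ell^1=\ell^1(\Z^2)$. Hence
\begin{equation}\label{lip}
\|\lN_\theta(v)-\lN_\theta(r)\|_{\ell^1}\le6B^2\|v-r\|_{\ell^1}
\quad\text{whenever }\|v\|_{\ell^1},\|r\|_{\ell^1}\le B.
\end{equation}

\subsection{The Resonant System and a Finite Dimensional Model}

Dropping the oscillating terms from \eqref{full} leaves the \emph{resonant
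system}
\begin{equation}\label{res}
-i\dot r_n=\lN_{\rm res}(r)_n:=-|r_n|^2r_n+
\sum_{\substack{k,l\ne0\\ k\cdot l=0}}r_{n+k}\overline{r_{n+k+l}}\,r_{n+l}.
\end{equation}
The sum runs over the rectangles that have $n$ as a vertex. Each one contributes
twice the product of the two adjacent amplitudes and the conjugate of the
opposite one. (Rectangles and triangles are always nondegenerate.)

We look for solutions supported on a disjoint union
\[
\Lambda=Q\cup\Lambda_0\cup\Lambda_1\cup\dots\cup\Lambda_N\subset\Z^2
\]
with the following properties. The sets $\Lambda_j$ are called
\emph{generations}.

\begin{itemize}
\item (Property I: The square) $Q$ consists of the four vertices of a square. Two
adjacent vertices $q_0,q_1$ are designated as \emph{pumps}.

\item (Property II: Two trees) Each $n\in\Lambda_j$ is assigned a pump $q(n)$, and
each pump is assigned to exactly $2^{N-j}$ points of $\Lambda_j$. If $j\ge1$, then
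$n$ has two \emph{parents} $m,m'\in\Lambda_{j-1}$ with $q(m)=q(m')=q(n)$. The
points $q(n),m,n,m'$ are consecutive vertices of a rectangle, called the
\emph{family} of $n$. Each point of $\Lambda_{j-1}$ is a parent of exactly one
point of $\Lambda_j$.

\item (Property III: No other right angles) The vertices of any right triangle in
$\Lambda$ all lie in $Q$ or all lie in one family.
\end{itemize}

Given $\eps>0$ and complex functions $a,c,b_0,\dots,b_N$ of time, put
\begin{equation}\label{rdef}
r_n:=\begin{cases}
a,& n\in\{q_0,q_1\},\\
c,& n\in Q\setminus\{q_0,q_1\},\\
\eps b_j,& n\in\Lambda_j,\\
0,& n\notin\Lambda.
\end{cases}
\end{equation}
We claim that $r$ solves \eqref{res} provided that $(a,c,b)$ solves the
\emph{model system}
\begin{equation}\label{model}
\begin{aligned}
-i\dot c&=(2|a|^2-|c|^2)c,\\
-i\dot a&=(2|c|^2-|a|^2)a+\eps^3\sum_{j=0}^{N-1}2^{N-j}b_j^2\overline{b_{j+1}},\\
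-i\dot b_j&=-\eps^2|b_j|^2b_j
+2\eps\big(\bar a\,b_{j-1}^2+a\,\overline{b_j}\,b_{j+1}\big),\qquad0\le j\le N,
\end{aligned}
\end{equation}
where $b_{-1}=b_{N+1}=0$.

Indeed, a nonzero term in the sum in \eqref{res} requires a right triangle in
$\Lambda$ that $n$ completes to a rectangle. By Property III that rectangle is $Q$
or a family. In particular both sides of \eqref{res} vanish for $n\notin\Lambda$.
The square $Q$ contributes $2|c|^2a$ at each pump and $2|a|^2c$ at each of its
other vertices. The family of a point $n\in\Lambda_{j+1}$ contributes
\[
2\eps^2\bar a\,b_j^2\ \text{ at }n,\qquad
2\eps^2a\,\overline{b_j}\,b_{j+1}\ \text{ at each parent},\qquad
2\eps^3b_j^2\overline{b_{j+1}}\ \text{ at }q(n),
\]
and each pump lies in $2^{N-j-1}$ such families. Adding these terms gives
\eqref{model}.

Note that \eqref{model} depends only on $N$ and $\eps$. We may therefore solve it
first and choose the positions of the frequencies afterwards.

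\subsection{First Ingredient: A Square and Two Trees}

The following proposition is proved in Section \ref{set-sec}.

\begin{proposition}[The frequency set]\label{set}
For every $N\ge1$ and $\kappa>0$ there are a set $\Lambda\subset\Z^2$ with
Properties I--III and a nonzero point $w\in\Lambda_N$ such that
\begin{equation}\label{sizes}
\max_{n\in Q}|n|\le\kappa|w|,\qquad
\max_{n\in\Lambda_0}|n|\le2(3/4)^N|w|,\qquad
\sum_{n\in\Lambda_0}|n|^2\le8|w|^2 .
\end{equation}
\end{proposition}

\subsection{Second Ingredient: Transfer in the Model System}

In Section \ref{transfer-sec} we show that energy placed in $\Lambda_0$ reaches
$\Lambda_N$.

\begin{proposition}[Transfer]\label{transfer}
For every $N\ge1$ there are $\eps>0$ and $T>0$ such that the solution of
\eqref{model} with
\begin{equation}\label{data}
a(0)=i,\qquad c(0)=1/\sqrt2,\qquad b(0)=(1,0,\dots,0)
\end{equation}
exists on $[0,T]$ and satisfies $|b_N(T)|\ge1/2$.
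\end{proposition}

\subsection{Third Ingredient: Averaging}

The next lemma is a qualitative form of the approximation lemma of \cite{CKSTT}.

\begin{lemma}[Averaging]\label{approx}
Let $r$ be a solution of \eqref{res} on $[0,T]$ that is supported in a fixed
finite set. There are $C,\mu_0>0$, depending only on $r$ and $T$, with the
following property. If $\mu\ge\mu_0$ and $v\in C^1([0,T];\ell^1)$ solves
\eqref{full} with $v(0)=r(0)$, then
\[
\sup_{0\le t\le T}\|v(t)-r(t)\|_{\ell^1}\le C/\mu .
\]
\end{lemma}

\begin{proof}
Subtracting the two equations gives
\[
v(t)-r(t)=i\int_0^t\big(\lN_{\mu\tau}(v)-\lN_{\mu\tau}(r)\big)\,d\tau
+i\int_0^t\big(\lN_{\mu\tau}(r)-\lN_{\rm res}(r)\big)\,d\tau .
\]
The last integrand consists of finitely many terms
$f(\tau)e^{-2i\mu\tau k\cdot l}$, where $k\cdot l\ne0$ and $f$ is a $C^1$ function
independent of $\mu$. After one integration by parts, the last integral has
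$\ell^1$ norm at most $C_1/\mu$ for $0\le t\le T$, with $C_1=C_1(r,T)$.

Let $B:=1+\max_t\|r(t)\|_{\ell^1}$. As long as $\|v-r\|_{\ell^1}\le1$, estimate
\eqref{lip} and Gronwall's inequality give
$\|v-r\|_{\ell^1}\le C_1e^{6B^2T}/\mu$. For large $\mu$ this bound is less than
$1$, so by continuity it holds on all of $[0,T]$.
\end{proof}

\subsection{Rescaling and the Proof of Theorem \ref{main}}

We choose the parameters in the order $N$, $(\eps,T)$, $\kappa$, $L$. Since $s>1$,
we can fix $N$ so that
\[
128K^2\big(2(3/4)^N\big)^{2s-2}<\delta^2/2 .
\]
Take $\eps$, $T$ and $(a,c,b)$ from Proposition \ref{transfer}. Then fix
$\kappa>0$ with
\[
64K^2\kappa^{2s}\eps^{-2}<\delta^2/2,
\]
and take $\Lambda$ and $w$ from Proposition \ref{set}. Formula \eqref{rdef}
defines a solution $r$ of \eqref{res} with $|r_w(T)|\ge\eps/2$. At time zero it is
supported on $Q\cup\Lambda_0$, and \eqref{sizes} gives
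\begin{equation}\label{initial}
\sum_n|n|^{2s}|r_n(0)|^2\le
\Big(4\kappa^{2s}+8\eps^2\big(2(3/4)^N\big)^{2s-2}\Big)|w|^{2s}
<\frac{\eps^2\delta^2}{16K^2}\,|w|^{2s}.
\end{equation}

For an integer $L\ge1$, let $u$ be the global smooth solution of \eqref{nls} with
\[
u_0(x)=\lambda\sum_{n\in\Lambda}r_n(0)e^{iLn\cdot x},\qquad
\lambda:=\frac{4K}{\eps L^s|w|^s}.
\]
As $L\to\infty$ we have $\langle Ln\rangle/L\to|n|$. Hence, by \eqref{initial},
\[
\|u(0)\|_{H^s}^2\longrightarrow
\frac{16K^2}{\eps^2|w|^{2s}}\sum_n|n|^{2s}|r_n(0)|^2<\delta^2 .
\]
Also $\mu=L^2/\lambda^2\to\infty$. The sequence $v$ in \eqref{ansatz} is $C^1$ in
time with values in $\ell^1$, because $u$ is smooth, and $v(0)=r(0)$. Lemma
\ref{approx} therefore gives $|v_w(T)|\ge\eps/4$ for large $L$. For such $L$, at
the time $T_*:=T/\lambda^2$,
\[
\|u(T_*)\|_{H^s}\ge|Lw|^s\,|\hat u(T_*,Lw)|=L^s|w|^s\lambda\,|v_w(T)|\ge K .
\]
Thus every sufficiently large $L$ yields the solution asserted in Theorem
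\ref{main}. \qed

\section{Transfer in the Model System}\label{transfer-sec}

We first treat the limiting system, and then compare \eqref{model} with it.

\begin{lemma}[Dyadic cascade]\label{cascade}
The real solution of \eqref{dyadic} with $x(0)=(1,0,\dots,0)$ is global, satisfies
$\sum_jx_j^2=1$, and has $x_N(\tau)\to1$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
The sum $\sum_jx_jx_j'=\sum_j(x_{j-1}^2x_j-x_j^2x_{j+1})$ telescopes to zero. So
$x$ stays on the unit sphere and is global, and the equation shows that $x'$ and
$x''$ are bounded. If a function $f$ has a finite limit at $+\infty$ and $f''$ is
bounded, then $f'\to0$. This standard fact (Barbalat's lemma) follows from
\[
|f'(\tau)|\le h^{-1}|f(\tau+h)-f(\tau)|+h\sup|f''|\qquad(h>0).
\]

Since $x_N'=x_{N-1}^2\ge0$, the function $x_N$ increases to a limit $\ell\ge0$.
Therefore $x_{N-1}^2=x_N'\to0$. Whenever $x_j\to0$ with $1\le j\le N-1$, we also
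have $x_j'\to0$, and so
\[
x_{j-1}^2=x_j'+x_jx_{j+1}\to0 .
\]
By downward induction, $x_j\to0$ for every $j<N$. Hence $\ell=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Fix $\tau_0>0$ with $x_N(\tau_0)\ge3/4$. Let $0<\eps\le1$. The implied constants
below depend only on $N$ and $\tau_0$.

Set $J_j:=-4\eps\operatorname{Im}(\bar a\,b_j^2\overline{b_{j+1}})$, so that
$J_{-1}=J_N=0$. From \eqref{model} we get
\[
\frac{d}{dt}|c|^2=0,\qquad
\frac{d}{dt}|b_j|^2=J_{j-1}-J_j,\qquad
\frac{d}{dt}|a|^2=\eps^2\sum_{j=0}^{N-1}2^{N-j-1}J_j .
\]
Together with \eqref{data}, these identities give three conservation laws:
\begin{equation}\label{cons}
|c|^2=\frac12,\qquad\sum_{j=0}^N|b_j|^2=1,\qquad
|a|^2+\eps^2\sum_{j=0}^N2^{N-j}|b_j|^2=1+2^N\eps^2 .
\end{equation}
In particular the solution is global, and at all times
\[
2|c|^2-|a|^2=1-|a|^2=O(\eps^2).
\]
The equation for $a$ now gives $\dot a=O(\eps^2)$. Thus
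\[
a(t)=i+O(\eps)\qquad\text{for }0\le t\le T:=\tau_0/(2\eps).
\]

Put $\beta(\tau):=b(\tau/(2\eps))$. For $0\le\tau\le\tau_0$ we then have
\[
\beta_j'=i\bar a\,\beta_{j-1}^2+ia\,\overline{\beta_j}\,\beta_{j+1}
-\tfrac{i\eps}{2}|\beta_j|^2\beta_j
=\beta_{j-1}^2-\overline{\beta_j}\,\beta_{j+1}+O(\eps).
\]
The real vector $x$ solves the same system without the error term, and
$x(0)=\beta(0)$. Both vectors stay in the unit ball of $\C^{N+1}$, where the
vector field is Lipschitz. By Gronwall's inequality,
$\beta(\tau_0)=x(\tau_0)+O(\eps)$. So $|b_N(T)|=|\beta_N(\tau_0)|\ge1/2$ when $\eps$
is small enough.
\end{proof}

\begin{remark}
The corners with amplitude $c$ serve only to stop $a$ from rotating. If $c$ were
zero, $a$ would turn with angular speed close to $1$, and the coupling of size
$\eps$ in the equation for $b$ would average out.
\end{remark}

\section{Construction of the Frequency Set}\label{set-sec}

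We build $\Lambda$ in $\Q^2$, one rectangle at a time, and clear denominators at
the end.

\begin{lemma}[Adding a rectangle]\label{add}
Let $S\subset\Q^2$ be finite, and let $q,n\in S$ be distinct. Assume that the
circle $\Gamma$ with diameter $[q,n]$ contains no other point of $S$. Then there
are $m,m'\in\Q^2\setminus S$ such that
\begin{enumerate}
\item $q,m,n,m'$ are consecutive vertices of a rectangle;
\item $|m-q|$ and $|m'-q|$ are at most $\frac34|n-q|$;
\item every right triangle in $S\cup\{m,m'\}$ lies in $S$ or in $\{q,m,n,m'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m\in\Gamma\setminus\{q,n\}$, and let $m':=q+n-m$ be the antipodal point. Then
$m,m'\notin S$ and (1) holds. Since $1/\sqrt2<3/4$, condition (2) holds for $m$ in
an arc around a point of $\Gamma$ equidistant from $q$ and $n$. This arc contains
infinitely many rational points, because each line through $q$ with rational slope
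meets $\Gamma$ only in rational points. It is therefore enough to show that (3)
fails for only finitely many $m$.

Consider a right triangle with one new vertex and two vertices $y,z\in S$. The new
vertex lies on the circle with diameter $[y,z]$, or on one of the two lines
perpendicular to $[y,z]$ at its endpoints. If that circle is $\Gamma$, then
$\{y,z\}=\{q,n\}$, and (3) allows the triangle. Otherwise each of the three curves
meets $\Gamma$ at most twice, which excludes finitely many $m$.

Now consider a right triangle with vertices $m$, $m'$ and $y\in S$. If the right
angle is at $y$, then $y\in\Gamma$. So $y\in\{q,n\}$, and (3) allows the triangle.
If it is at $m$ or $m'$, then the tangent to $\Gamma$ at that point passes through
$y$. At most two tangents pass through $y$, so again only finitely many $m$ are
excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{set}]
\emph{The square and the roots.} Fix an integer $R\ge\max(3,2^N,1/\kappa)$, and set
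\[
Q:=\{0,1\}^2,\qquad q_0:=(0,0),\qquad q_1:=(1,0),\qquad
\Lambda_N:=\{w_0,w_1\},
\]
where $w_\nu:=q_\nu+(R,2R)$ and $q(w_\nu):=q_\nu$ for $\nu=0,1$. Let $w:=w_0$, so
that $|w|=\sqrt5\,R$.

Every segment from $Q$ to $\Lambda_N$ has slope in $(1,\infty)$. Every other segment
between points of $Q\cup\Lambda_N$ has slope $0$, $\pm1$ or $\infty$. No slope lies
in $(-1,0)$, so a segment of the first kind is perpendicular to none of these
segments. A triangle that meets both $Q$ and $\Lambda_N$ has two sides of the first
kind, and hence has no right angle. Thus all right triangles in $Q\cup\Lambda_N$ lie
in $Q$.

\emph{The trees.} For $j=N,N-1,\dots,1$, go through the points $n\in\Lambda_j$ one
by one. Apply Lemma \ref{add} to the pair $q(n),n$, with $S$ the set of all points
placed so far. Put the new points $m,m'$ into $\Lambda_{j-1}$ as the parents of $n$,
and assign them the pump $q(n)$. By (3), after each step every right triangle lies
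in $Q$ or in a family already built.

We must check the hypothesis of the lemma at each step. A third point of $S$ on the
circle would give a right triangle with hypotenuse $[q(n),n]$. This segment would
then be a diagonal of $Q$ or of a family already built. If $j=N$, none of these
rectangles contains $n$. If $j<N$, the only one containing $n$ is the family in
which $n$ was created as a parent, and $[q(n),n]$ is a side of that rectangle. So
there is no such third point. The finished set has Properties I--III.

\emph{The sizes.} The first bound in \eqref{sizes} holds because
$\sqrt2\le\kappa\sqrt5\,R$. If $m,m'$ are the parents of $n$ and $q=q(n)$, then
$|m-q|^2+|m'-q|^2=|n-q|^2$ by Pythagoras' theorem. Iterating this identity and (2)
gives
\[
\sum_{n\in\Lambda_0}|n-q(n)|^2=2|w|^2,\qquad
\max_{n\in\Lambda_0}|n-q(n)|\le(3/4)^N|w| .
\]
Now $|n|\le|n-q(n)|+1$, the set $\Lambda_0$ has $2^{N+1}$ points, and $|w|\ge2^N$.
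Therefore
\[
\max_{n\in\Lambda_0}|n|\le(3/4)^N|w|+1\le2(3/4)^N|w|,\qquad
\sum_{n\in\Lambda_0}|n|^2\le4|w|^2+2^{N+2}\le8|w|^2 .
\]
Finally, multiply all the points by a common denominator of their coordinates. This
puts $\Lambda$ in $\Z^2$ and preserves Properties I--III and \eqref{sizes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bambusi, M. Guardia, B. Langella, \emph{Growth of Sobolev norm for
NLS with a multiplicative potential}, arXiv:2612.26677.

\bibitem{BFM} D. Barbato, F. Flandoli, F. Morandin, \emph{Energy dissipation and
self-similar solutions for an unforced inviscid dyadic model}, arXiv:0811.1689.

\bibitem{Bourgain93} J. Bourgain, \emph{Fourier transform restriction phenomena for
certain lattice subsets and applications to nonlinear evolution equations. I.
Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{Bourgain96} J. Bourgain, \emph{On the growth in time of higher Sobolev
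norms of smooth solutions of Hamiltonian PDE}, Internat. Math. Res. Notices (1996),
no.~6, 277--304.

\bibitem{Chen} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear
Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{ChenNote} X. Chen, \emph{A note on the sharp growth of Sobolev norms for
the defocusing cubic NLS on the square torus}, arXiv:2612.24938.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao,
\emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear
Schr\"odinger equation}, Invent. Math. \textbf{181} (2010), 39--113. Preprint
version: \emph{Weakly turbulent solutions for the cubic defocusing nonlinear
Schr\"odinger equation}, arXiv:0808.1742.

\bibitem{DSZ} A. Delshams, A. Simon, P. Zgliczy\'nski, \emph{Shadowing of
non-transversal heteroclinic chains}, arXiv:1701.08193.

\bibitem{DN} V. N. Desnyansky, E. A. Novikov, \emph{The evolution of turbulence
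spectra to the similarity regime}, Izv. Akad. Nauk SSSR Fiz. Atmos. Okeana
\textbf{10} (1974), 127--136.

\bibitem{GHHMP} M. Guardia, Z. Hani, E. Haus, A. Maspero, M. Procesi, \emph{Strong
nonlinear instability and growth of Sobolev norms near quasiperiodic finite gap tori
for the 2D cubic NLS equation}, J. Eur. Math. Soc. \textbf{25} (2023), 1497--1551.

\bibitem{GK} M. Guardia, V. Kaloshin, \emph{Growth of Sobolev norms in the cubic
defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. \textbf{17} (2015),
71--149. Erratum, \textbf{19} (2017), 601--602.

\bibitem{Hani} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for
some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal.
\textbf{211} (2014), 929--964.

\bibitem{HP} E. Haus, M. Procesi, \emph{Growth of Sobolev norms for the quintic NLS
on $\T^2$}, Anal. PDE \textbf{8} (2015), 883--922.

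\bibitem{KP} N. H. Katz, N. Pavlovi\'c, \emph{Finite time blow-up for a dyadic model
of the Euler equations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 695--708.

\bibitem{Kuksin} S. B. Kuksin, \emph{Oscillations in space-periodic nonlinear
Schr\"odinger equations}, Geom. Funct. Anal. \textbf{7} (1997), 338--363.

\bibitem{Staffilani} G. Staffilani, \emph{On the growth of high Sobolev norms of
solutions for KdV and Schr\"odinger equations}, Duke Math. J. \textbf{86} (1997),
109--142.

\end{thebibliography}

\end{document}
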